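\documentclass{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hel}{\operatorname{Hel}}

\title{\normalsize Sharp lower bounds on the degrees of an unknown interference network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Methods for experiments with interference often assume that each unit is affected by only a few others, even when the identities of those others are left unknown. We show that a single randomized experiment can refute this assumption and measure how badly it fails. We give finite-sample lower confidence bounds for the number of units affected by more than $k$ others, for every $k$, and for the average degree of the true interference network. Coverage requires only a known design. It follows from a new H\"older-type inequality, with best possible exponent, that allows one treatment to affect any number of outcomes. For independent treatments and conditionally independent discrete responses, we characterize how much any valid method can establish, and show that our bounds are optimal up to a factor in sample size of the order of the observed network's maximum degree. For the linear-in-means model we find the exact threshold. If the treatments of $d$ neighbors explain a fraction $r$ of the outcome variance, with $\log N \ll d \leq N^{o(1)}$ in a regular network, then for $t<r$ one can establish that all but $N^{(1-r)/(1-t)+o(1)}$ of the $N$ units are affected by more than $td$ others. The exponent is optimal, and for $t>r$ the claim cannot be established for any fixed positive fraction of the units.
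\end{abstract}

\section{Introduction}

Inference under interference usually begins by limiting who can affect whom. One may assume that an observed network contains every channel of influence \citep{aronow2017}. Since this is hard to believe, a growing literature assumes only that the true network, whatever it is, is sparse \citep{savje2021, wang2026}. The first assumption can be tested. The second is a union over all sparse networks, and rejecting one of them says nothing about the rest. \cite{choi2023, choi2024} showed that randomization alone yields a lower bound on the number of units who are affected by others. Such a bound shows that spillovers are widespread, but it does not distinguish a population in which each unit responds to one peer from a population in which each responds to hundreds.

In this paper, we construct a confidence set for the whole degree sequence of the true interference network. It gives lower bounds on the number of units affected by more than $k$ others, and on the average degree. The bounds hold at every sample size, for outcomes of any type, with no assumption on the potential outcomes. An observed network is used as a proxy to build the test statistic. It may be dense, and it may be wrong. One consequence is easy to state: if every unit has $d$ neighbors in the proxy, then up to an explicit sampling error, \emph{the true average degree is at least $d$ times the $R^2$ with which a unit's outcome predicts its number of treated neighbors.}

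The main obstacle is that a bound on the number of treatments affecting each unit places no bound on the number of units affected by each treatment. The true network may contain hubs, so the terms of a test statistic can all be dependent, and their sum need not be asymptotically normal or even concentrated. We prove a product inequality showing that such hubs increase the critical value by less than a factor of two, however large the degrees. The constant in the inequality is exact.

We then ask how much can be established by any method whose coverage rests on randomization alone. For conditionally independent responses, the answer is given by a convex program, which finds the sparsest mixture of response functions that imitates the data. We prove a finite-sample upper limit in terms of this program, and a matching guarantee for our bounds. For the linear-in-means model we obtain the exact threshold and exponent stated in the abstract. In the case $k=0$ studied by Choi, the best possible bound on the number of unaffected units is $N^{1-r+o(1)}$.

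\section{Related Literature}

Randomization tests of no interference, or of a specified network or exposure mapping, are developed in \cite{aronow2012}, \cite{athey2018}, \cite{basse2019}, \cite{pouget2019}, and \cite{hoshino2023}. In each, the null hypothesis names the treatments that may affect each unit. \cite{gao2026} prove that no test of an exposure mapping has power against all well-separated alternatives, and give a consistent test of no interference against linear-in-means alternatives. In keeping with their result, our coverage statements hold for all potential outcomes, while our statements about power refer to response models.

The closest works are \cite{choi2023} and \cite{choi2024}, which are related to the attributable effects of \cite{rosenbaum2007}. The first bounds the number of units whose outcome differs from its value under isolated treatment. The second bounds the number whose outcome mapping depends on treatments outside a specified set, which includes our estimand for $k=0$. Both give asymptotic intervals for binary outcomes. The argument of \cite{choi2024} uses the fact that the units obeying the specification depend on known treatments, so that their contribution has a known dependence structure. For $k \geq 1$ this fails in our problem, as the $k$ treatments are unknown. The counts in Corollary \ref{cor: closed}(a) extend the Horvitz--Thompson counts of that paper. For independent units, sharp bounds on fractions of affected units are studied by \cite{kallus2022} and \cite{kwon2024}.

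Our product inequality has two antecedents. The generalized H\"older inequality of \cite{finner1992} covers functions of overlapping sets of independent variables, but requires each variable to be used by few functions; see also \cite{gavinsky2015}. The product theorem of \cite{nisan1999} for decision forests lets every tree query any variable, but requires the problem instances to have disjoint inputs. We allow both overlap and unrestricted access, although, unlike \cite{nisan1999}, we do not allow adaptive queries. Products of supermartingales are used for related theorems by \cite{drucker2012}. In our optimality theory, the use of a Hellinger modulus follows \cite{donoho1991}, and the saddle point construction of tests follows \cite{goldenshluger2015}. The $R^2$ bound is a design-based counterpart of the fact that a sum of $d$ i.i.d.\ variables has maximal correlation $\sqrt{k/d}$ with the sum of $k$ of them \citep{dembo2001}.

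\section{Problem Formulation}

\subsection{Preliminaries}

An experiment on $N$ units assigns treatments $X \in \{0,1\}^N$ according to a known design. The outcomes lie in a set $\mathcal{Y} \subseteq \mathbb{R}$ and satisfy
\[ Y_i = f_i(X), \qquad i \in [N], \]
where the mappings $f = (f_1,\ldots,f_N)$ are fixed, unknown, and unrestricted.

A proxy network, chosen before treatment, gives each unit $i$ a set $\eta_i \subseteq [N] \setminus \{i\}$ of $d_i$ neighbors. Let $\bar\eta_i = \eta_i \cup \{i\}$, and let
\[ \Delta = \max_{j \in [N]} |\{i : j \in \bar\eta_i\}|. \]
For an undirected proxy, $\Delta$ is the maximum degree plus one.

Let $\mu$ be a reference distribution under which the $X_j$ are independent Bernoulli$(p_j)$ variables, with $0<p_j<1$. Given a level $\alpha \in (0,1)$, let
\begin{equation} \label{eq: Lambda}
\kappa = \max_x \frac{\Prob(X = x)}{\mu(x)}, \qquad \Lambda = (2\Delta - 1) \log (\kappa/\alpha).
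\end{equation}
For a Bernoulli design we take $\mu$ to be the design, so that $\kappa = 1$. If $T$ units are sampled without replacement, with $0<T<N$, we take $p_j = T/N$. Then $1/\kappa$ is the probability that a Binomial$(N,T/N)$ variable equals its mode, so that $\kappa \leq N+1$.

\subsection{Estimand}

We say that unit $j \neq i$ affects unit $i$ if $f_i(x) \neq f_i(x')$ for some $x$ and $x'$ that differ only in coordinate $j$. This relation defines the true interference network. Let $k_i^*$, the degree of $f_i$, be the number of units that affect $i$. Given nondecreasing functions $c_i$ with values in $[0,1]$, our estimand is
\[ \psi = \sum_{i=1}^N c_i(k_i^*). \]
If $c_i(k_i^*) = 1\{k_i^* > k\}$, then $\psi = N - n_k$, where
\[ n_k = |\{i : k_i^* \leq k\}|. \]
In this case a positive lower bound on $\psi$ rules out every network of maximum in-degree $k$. If $c_i(k_i^*) = \min(k_i^*/d, 1)$, then $d\psi/N$ is a lower bound on the average degree.

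We call a statistic $L'(X,Y)$ a \emph{valid} lower bound for an estimand if, for every $f$, it exceeds the estimand with probability at most $\alpha$. Valid upper bounds are defined in the same way.

\subsection{Interval Estimation}

\subsubsection{Test Statistic}

For each unit we choose a bounded score $e_i(x,y) > 0$ that depends on $x$ only through $x_{\bar\eta_i}$. It should be large when the outcome $y$ is what we expect to see under treatments $x$. Let
\begin{equation} \label{eq: m}
m_i(k) = \max_{K \subseteq \eta_i,\ |K| \leq k} \ \E_\mu \Big[ \sup_{y \in \mathcal{Y}} \E_\mu [\, e_i(X,y) \mid X_i, X_K ] \Big].
\end{equation}
This is the best expected score available to a unit that sees its own treatment and those of $k$ neighbors. To test a hypothesized degree sequence $\mathbf{k} = (k_1,\ldots,k_N)$, we use
\[ \tau(\mathbf{k}) = \sum_{i=1}^N \log \frac{e_i(X,Y_i)}{m_i(k_i)}. \]
The hypothesis says how many units affect $i$. It does not say which ones, and they need not belong to $\eta_i$.

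\subsubsection{Interval Construction}

Our confidence set for the degree sequence, and our lower bound for $\psi$, are
\begin{equation} \label{eq: L}
S = \big\{ \mathbf{k} \in \{0,\ldots,N-1\}^N : \tau(\mathbf{k}) \leq \Lambda \big\}, \qquad L = \min_{\mathbf{k} \in S} \sum_{i=1}^N c_i(k_i),
\end{equation}
with $L = N$ if $S$ is empty. To use several choices of scores, we divide $\alpha$ among them and report the largest bound.

\subsubsection{Computation}

No search over networks is needed. For $\psi = N - n_k$, monotonicity of $m_i$ lets us restrict \eqref{eq: L} to $k_i \in \{k, N-1\}$. We start with $k_i = k$ for all $i$, and raise units to $N-1$ in decreasing order of $m_i(N-1)/m_i(k)$ until the constraint holds. If the $p_j$ are equal and $e_i$ depends on the neighbors only through the number treated, then only the size of $K$ matters in \eqref{eq: m}, and both expectations are binomial sums. Corollary \ref{cor: closed} below gives bounds in closed form.

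\section{Finite-Sample Theory} \label{sec: theory}

We give results on a product inequality, interval coverage, optimality, and point estimation.

\subsection{Assumptions}

Coverage requires no assumptions. The following two are used to describe how large the bounds are.

\begin{assumption} \label{as: bernoulli}
The design is $\mu$, so that the treatments are independent and $\kappa = 1$.
\end{assumption}

\begin{assumption} \label{as: response}
The set $\mathcal{Y}$ is finite. Given $X$, the outcomes are independent, and $Y_i$ has a distribution $P_i(\,\cdot \mid X_{\bar\eta_i})$.
\end{assumption}

Assumption \ref{as: response} holds if the mappings $f_i$ are drawn independently before the experiment and the proxy contains the true network. The kernels $P_i$ are arbitrary and may differ between units. Probabilities under this assumption average over $f$ as well as $X$.

\subsection{A Product Inequality}

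Theorem \ref{th: product} is the basis of all our intervals. We state it for general index sets; in our application $A_i = \bar\eta_i$ and $O_i = \{i\}$. It is proven in Appendix \ref{sec: product proof}.

\begin{theorem} \label{th: product}
Let $X_1,\ldots,X_M$ be independent and finite-valued. For $i \in [N]$, let $O_i \subseteq A_i \subseteq [M]$, with each $j \in [M]$ in at most $\Delta$ of the sets $A_i$. Let $e_i(x,y) \geq 0$ be bounded and depend on $x$ only through $x_{A_i}$, and let
\[ m_i(k) = \max_{K \subseteq A_i \setminus O_i,\ |K| \leq k} \E \Big[ \sup_y \E[\, e_i(X,y) \mid X_{O_i \cup K}] \Big]. \]
Let $g_i$ be any function of $X_{O_i \cup J_i}$, where $J_i \subseteq [M]$ is any set with $|J_i| \leq k_i$. Then
\begin{equation} \label{eq: product}
\E \prod_{i=1}^N e_i(X, g_i(X))^{1/(2\Delta-1)} \leq \prod_{i=1}^N m_i(k_i)^{1/(2\Delta-1)}.
\end{equation}
For every $\Delta \geq 1$, the statement is false if $1/(2\Delta-1)$ is replaced by a larger exponent.
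\end{theorem}

\begin{remark}
If $J_i \subseteq A_i$ for all $i$, the inequality of \cite{finner1992} gives exponent $1/\Delta$. For arbitrary $J_i$ it gives only $1/N$, since one variable may be used by every $g_i$. The exponent in \eqref{eq: product} does not depend on $N$, on the $k_i$, or on the sets $J_i$.
\end{remark}

\begin{remark}
The proof reveals the hubs first. This gives unit $i$ information about the hubs lying in $A_i$, which we charge to the part of its budget $k_i$ that it spends outside $A_i$. A counting argument shows that the hubs can be chosen, unit by unit, so that every unit can afford this charge.
\end{remark}

\subsection{Interval Coverage}

Theorem \ref{th: coverage} states that the set $S$ covers the true degree sequence. It is proven, with its corollary, in Appendix \ref{sec: coverage proof}.

\begin{theorem} \label{th: coverage}
For every design, proxy network, choice of scores, and $f$,
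\[ \Prob\big( (k_1^*,\ldots,k_N^*) \in S \big) \geq 1-\alpha. \]
On this event, $\psi \geq L$ holds simultaneously for all choices of $c_1,\ldots,c_N$.
\end{theorem}

Two kinds of scores lead to simple formulas. For the first, let $\ell_i(x_{\bar\eta_i},y) \in \{0,1\}$ flag outcomes that disagree with the treatments of the neighbors. The number of flagged units, and the smallest chance of being flagged for a unit of degree $k$, are
\begin{equation} \label{eq: D q}
D = \sum_{i=1}^N \ell_i(X,Y_i), \qquad q_i(k) = \min_{K \subseteq \eta_i,\ |K| \leq k} \E_\mu \Big[ \inf_y \E_\mu[\, \ell_i(X,y) \mid X_i, X_K] \Big].
\end{equation}
For the second, suppose that $p_j = 1/2$ and $d_i \geq 1$ for all units. Given functions $\phi_i$ chosen in advance, define the standardized exposure and the accuracy of its prediction by
\begin{equation} \label{eq: W}
W_i = \frac{1}{\sqrt{d_i}} \sum_{j \in \eta_i} (2X_j - 1), \qquad \hat{R}^2 = 1 - \frac{1}{N} \sum_{i=1}^N \big(W_i - \phi_i(X_i,Y_i)\big)^2.
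\end{equation}

\begin{corollary} \label{cor: closed}
For every $f$, each of the following three inequalities holds with probability at least $1-\alpha$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $D$ and $q_i$ given by \eqref{eq: D q},
\begin{align}
\sum_{i=1}^N q_i(k_i^*) & \leq D + \sqrt{N\Lambda/2}, \label{eq: additive} \\
\sum_{i=1}^N q_i(k_i^*) & \leq 2(D + \Lambda). \label{eq: multiplicative}
\end{align}
\item For $\hat{R}^2$ given by \eqref{eq: W},
\begin{equation} \label{eq: R2}
\frac{1}{N} \sum_{i=1}^N \min\left( \frac{k_i^*}{d_i}, 1 \right) \geq \hat{R}^2 - \sqrt{\frac{12 \Lambda}{N}}.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{remark}
Inequality \eqref{eq: R2} needs no bound on the outcomes or on $\phi_i$. Under a Bernoulli design, its error term remains small when the proxy degrees are a small multiple of $N$, so it can give a lower bound of order $N$ on the average degree. The dependence measure of \cite{savje2021}, which they assume to be $o(N)$, is at least the average degree. Their assumption can therefore be contradicted by the data of one experiment.
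\end{remark}

\begin{remark}
The bounds also speak against approximate sparsity. Let $g_1,\ldots,g_N$ be any fixed mappings of degree at most $k$. Applying \eqref{eq: additive} to $g$ in place of $f$ shows that, with probability at least $1-\alpha$,
\[ |\{i : Y_i \neq g_i(X)\}| \geq \sum_{i=1}^N q_i(k) - D - \sqrt{N\Lambda/2}. \]
Taking $k=0$ and $g_i$ to be the outcome under isolated treatment gives a finite-sample interval for the estimand of \cite{choi2023}.
\end{remark}

\subsection{Optimality}

Let $\mathcal{Y}$ be finite, and let $\mathcal{G}_i$ be the set of mappings from $\{0,1\}^{\bar\eta_i}$ to $\mathcal{Y}$. A distribution $w$ on $\mathcal{G}_i$ induces the kernel $Q_w(y \mid x) = w(\{g : g(x) = y\})$. Its cost, and its squared Hellinger distance from $P_i$, are
\[ c_i(w) = \sum_{g \in \mathcal{G}_i} w(g)\, c_i(\deg g), \qquad \Hel_i(w) = 1 - \E_\mu \sum_{y} \sqrt{P_i(y \mid X)\, Q_w(y \mid X)}, \]
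where, as before, $\deg g$ does not count the unit's own treatment. For $R \geq 0$, let
\begin{equation} \label{eq: Psi}
\Psi(R) = \min_{w_1,\ldots,w_N} \sum_{i=1}^N c_i(w_i) \quad \textup{subject to} \quad \sum_{i=1}^N \Hel_i(w_i) \leq R.
\end{equation}
This is a convex program. It is feasible, since drawing $g(x)$ from $P_i(\,\cdot \mid x)$ independently for each $x$ gives $Q_w = P_i$. The value $\Psi(0)$ is the smallest expected $\psi$ among mixtures that reproduce the distribution of the data exactly.

Theorem \ref{th: optimal} shows that $\Psi$ determines both what our bound attains and what any valid bound can attain. It is proven in Appendix \ref{sec: optimal proof}.

\begin{theorem} \label{th: optimal}
Let Assumptions \ref{as: bernoulli} and \ref{as: response} hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\beta \in (0,1)$ there are scores for which the bound \eqref{eq: L} satisfies
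\[ \Prob\Big( L \geq \Psi\big(\Delta \log \tfrac{1}{\alpha\beta}\big) \Big) \geq 1-\beta. \]
\item Every valid lower bound $L'$ for $\psi$ satisfies, for all $R \geq 0$ and $z>0$,
\[ \Prob\Big( L' > \Psi(R) + z \sqrt{\min\{\Psi(R),\, N - \Psi(R)\}} \Big) \leq \alpha + z^{-2} + \sqrt{2R}. \]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is informative when $R$ is a small constant, and part (a) attains $\Psi(R)$ for $R$ of order $\Delta$. When the units are alike, convexity implies that $\Psi(R)/N$ is a function of $R/N$. Apart from the fluctuation term in (b), the two parts then differ by a factor of order $\Delta$ in sample size, uniformly over kernels, outcome sets, and estimands. Appendix \ref{sec: radius} shows that the order $\Delta \log(1/\alpha)$ in part (a) cannot be reduced.
\end{remark}

\begin{remark}
The scores in part (a) depend on the kernels $P_i$, which play the role of a working model. A wrong working model costs power but not coverage. We do not claim optimality for dependent treatments, or when the outcomes are dependent given $X$.
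\end{remark}

\subsection{Point Estimation}

Theorem \ref{th: adaptive} shows that no working model is needed when the units are alike. A single estimator is conservative for every $f$ and, for bounded degrees, estimates the sharp value $\Psi(0)$ with $O_P(N^{1/2})$ error under every common kernel. We list each $\bar\eta_i$ in a fixed order with $i$ first. The theorem is proven in Appendix \ref{sec: adaptive proof}.

\begin{theorem} \label{th: adaptive}
Let Assumption \ref{as: bernoulli} hold, let $\mathcal{Y}$ be finite, and let $p_i = p$, $d_i = d$, and $c_i = c$ for all $i$. There are a constant $B$ and a finite set $\mathcal{H}$ of functions from $\{0,1\}^{d+1} \times \mathcal{Y}$ to $[-B,B]$, depending only on $(p,d,c,\mathcal{Y})$, such that
\[ \hat\psi = \max_{h \in \mathcal{H}} \sum_{i=1}^N h(X_{\bar\eta_i}, Y_i) \]
has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
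\item $\hat\psi - B\sqrt{2N(2\Delta-1)\log(|\mathcal{H}|/\alpha)}$ is a valid lower bound for $\psi$.
\item If Assumption \ref{as: response} holds with $P_1 = \cdots = P_N$, then for all $\beta \in (0,1)$,
\[ \Prob\Big( |\hat\psi - \Psi(0)| \leq B\sqrt{2N\Delta\log(2|\mathcal{H}|/\beta)} \Big) \geq 1-\beta. \]
\end{enumerate}
\end{theorem}

\section{Examples}

\subsection{Linear-in-Means Responses}

We now let the proxy degree grow, and determine what can be established under a standard model of peer effects with $\mathcal{Y} = \mathbb{R}$.

\begin{assumption} \label{as: linear}
The treatments are independent Bernoulli$(1/2)$ variables, $d_i = d$ for all $i$, and
\[ Y_i = a_0 + a_1 X_i + \sigma \big( \sqrt{r}\, W_i + \sqrt{1-r}\, \varepsilon_i \big), \]
where $W_i$ is given by \eqref{eq: W}, the $\varepsilon_i$ are i.i.d.\ $N(0,1)$ and independent of $X$, and $a_0, a_1 \in \mathbb{R}$, $\sigma>0$, and $r \in (0,1)$ are constants.
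\end{assumption}

Thus $r$ is the share of the outcome variance within a treatment arm that is explained by the exposure. Our bound uses none of the parameters. For each integer $s \geq 1$, flag unit $i$ if $W_i \geq s$ and $Y_i \leq 0$, or if $W_i \leq -s$ and $Y_i > 0$. Let $D(s)$ and $q(k,s)$ be the quantities \eqref{eq: D q} for these flags, and let $\Lambda_s$ be given by \eqref{eq: Lambda} at level $\alpha/(s(s+1))$. Define
\[ U_k = \inf_{s \geq 1} \frac{2\,(D(s) + \Lambda_s)}{q(k,s)}, \]
with division by zero giving $\infty$. Since $q(k,s)$ is nonincreasing in $k$, \eqref{eq: multiplicative} and a union bound show that for every $f$, with probability at least $1-\alpha$, we have $n_k \leq U_k$ for all $k$.

Theorem \ref{th: linear} gives the size of $U_k$ and the corresponding limits for all valid bounds. It is proven in Appendix \ref{sec: linear proof}.

\begin{theorem} \label{th: linear}
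Consider a sequence of experiments satisfying Assumption \ref{as: linear}, with $d/\log N \to \infty$ and $\Delta/N \to 0$. Fix $t \in [0,1)$ and $\epsilon \in (0,1)$, and let $k = \lfloor td \rfloor$. Let $U'$ be any valid upper bound for $n_k$, and $L'$ any valid lower bound for the average degree.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t<r$, then $\Prob\big( U_k \leq N (\Delta/N)^{\frac{r-t}{1-t} - \epsilon} \big) \to 1$.
\item If $t<r$, then $\liminf \Prob\big( U' \geq N^{\frac{1-r}{1-t} - \epsilon} \big) \geq 1-\alpha$.
\item If $t>r$, then $\liminf \Prob\big( U' \geq (1-\epsilon) N \big) \geq 1-\alpha$.
\item $\liminf \Prob\big( L' \leq (r+\epsilon) d \big) \geq 1-\alpha$.
\end{enumerate}
\end{theorem}

By parts (a), (c), and (d), the largest degree that can be established is $(r+o(1))d$, both on average and for almost every unit. In particular, the factor $d$ multiplying $R^2$ in our rule for the average degree cannot be improved. When $\Delta = N^{o(1)}$, parts (a) and (b) identify the best bound on $n_k$ as $N^{(1-r)/(1-t)+o(1)}$.

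For comparison, take $r = 1/2$ and $a_0=a_1=0$, and dichotomize both the outcome and the exposure at zero. The difference in means, which is the point estimate of \cite{choi2024} for this exposure, converges to $(2/\pi)\arcsin\sqrt{r} = 1/2$. It indicates that half of the units are affected by someone else. From the same binary outcomes, and with $\Delta = N^{o(1)}$, our bound shows that all but $N^{1/2+o(1)}$ units are affected by someone else, and that all but $N^{2/3+o(1)}$ are affected by more than $d/4$ others.

Keeping $r$ fixed as $d$ grows describes strong spillovers. If the treated fraction of neighbors has coefficient $b$ and the noise has standard deviation $\sigma_0$, then $rd = (1/d + 4\sigma_0^2/b^2)^{-1}$, which is large only if $b/\sigma_0$ is large.

\subsection{Threshold Responses}

Let $p_j = 1/2$ and let the proxy be undirected and $3$-regular, so that $\Delta = 4$. Suppose that each binary outcome equals the majority treatment among the three neighbors, reversed independently with probability $0.1$. Flag a unit if its neighbors are split two to one and its outcome sides with the minority. This happens with probability $0.075$. A unit that sees only two neighbors finds them split half of the time, and must then guess, so that $q_i(2) = 1/4$. With $N = 10^5$, $\alpha = 0.05$, and $D$ at its mean of $7500$, inequality \eqref{eq: additive} gives $n_2 \leq 4(7500 + 1024)$. Thus at least $65.9\%$ of the units are affected by three or more others.

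The sharp value $\Psi(0)/N$ is $70\%$. It is no smaller, since $0.075/q_i(2) = 0.3$. To see that it is no larger, let a unit copy one randomly chosen neighbor with probability $0.3$. Otherwise let it follow the majority, except that it reverses a unanimous majority with probability $1/7$. This mixture has the stated kernel.

By contrast, suppose that $\Prob(Y_i = 1 \mid X)$ equals $a$ plus $b$ times the treated fraction of neighbors, with $a,b \geq 0$ and $a+b \leq 1$. This kernel arises if a unit copies one random neighbor with probability $b$ and is otherwise constant. For the estimand $N - n_1$ we then have $\Psi(0) = 0$. By Theorem \ref{th: optimal}(b), no valid method rejects degree one with probability above $\alpha$, however many neighbors there are.

\appendix

\section{Proof of Theorem \ref{th: product}} \label{sec: product proof}

\subsection{Preliminaries}

We use two lemmas, which are proven in Section \ref{sec: product lemmas}. Lemma \ref{le: hubs} chooses a set of hubs for each unit.

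\begin{lemma} \label{le: hubs}
Let $A_i, B_i \subseteq [M]$ for $i \in [N]$, with each $j \in [M]$ in at most $\Delta$ of the $A_i$. There are sets $H_1,\ldots,H_N \subseteq [M]$, totally ordered by inclusion, such that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $|H_i \cap A_i| \leq |B_i|$ for all $i$; \label{item: budget}
\item each $j \in [M]$ lies in at most $\Delta - 1$ of the sets $B_i \setminus H_i$. \label{item: load}
\end{enumerate}
\end{lemma}

Lemma \ref{le: holder} is a sequential form of H\"older's inequality.

\begin{lemma} \label{le: holder}
For $i \in [N]$, let $(Z_{it})_{t=0}^M$ be a bounded nonnegative supermartingale for a filtration $(\F_t)$, with $\F_0$ trivial. Let $n \geq 1$, and suppose that for each $t \in [M]$, all but at most $n$ of $Z_{1t},\ldots,Z_{Nt}$ are $\F_{t-1}$-measurable. Then $\E \prod_i Z_{iM}^{1/n} \leq \prod_i Z_{i0}^{1/n}$.
\end{lemma}

Applied to Doob martingales, Lemma \ref{le: holder} gives the following case of the inequality of \cite{finner1992}, which we use later. If $Z_1,\ldots,Z_N$ are bounded nonnegative functions of independent variables, and each variable is used by at most $\Delta$ of them, then
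\begin{equation} \label{eq: finner}
\E \prod_{i} Z_i^{1/\Delta} \leq \prod_{i} (\E Z_i)^{1/\Delta}.
\end{equation}

\subsection{Proof of Theorem \ref{th: product}}

\begin{proof}[Proof of Theorem \ref{th: product}]
Apply Lemma \ref{le: hubs} with $B_i = J_i \setminus A_i$. Since the sets $H_i$ are nested, we may relabel the variables so that $H_i = \{1,\ldots,t_i\}$ for every $i$, where $0 \leq t_i \leq M$. Let $\F_t = \sigma(X_1,\ldots,X_t)$, and define
\[ K_i = (O_i \cup J_i \cup H_i) \cap A_i, \qquad e_i^* = e_i(X,g_i(X)), \qquad \bar{e}_i = \sup_y \E[\, e_i(X,y) \mid X_{K_i}]. \]
By \ref{item: budget},
\[ |K_i \setminus O_i| \leq |J_i \cap A_i| + |H_i \cap A_i| \leq |J_i \cap A_i| + |J_i \setminus A_i| \leq k_i, \]
and hence $\E \bar{e}_i \leq m_i(k_i)$.

Conditioning on $X_{O_i \cup J_i \cup H_i}$ fixes $g_i(X)$ and $X_{K_i}$, and leaves the distribution of $X_{A_i \setminus K_i}$ unchanged. Therefore $\E[e_i^* \mid X_{O_i \cup J_i \cup H_i}] \leq \bar{e}_i$, and taking expectations given $X_{H_i}$ yields
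\begin{equation} \label{eq: switch}
\E[e_i^* \mid \F_{t_i}] \leq \E[\bar{e}_i \mid \F_{t_i}].
\end{equation}
Define
\[ Z_{it} = \begin{cases} \E[\bar{e}_i \mid \F_t] & \textup{if } t \leq t_i, \\ \E[e_i^* \mid \F_t] & \textup{if } t > t_i. \end{cases} \]
This process has three properties.
\begin{enumerate}
\item It is a supermartingale. The step from $t_i$ to $t_i+1$ is covered by \eqref{eq: switch}, and all other steps are martingale steps.
\item $Z_{i0} \leq m_i(k_i)$ and $Z_{iM} \geq e_i^*$. The second relation is an equality if $t_i < M$, and is \eqref{eq: switch} if $t_i = M$.
\item $Z_{it}$ is $\F_{t-1}$-measurable unless $t \in A_i \cup (B_i \setminus H_i)$. This follows from independence, since $\bar{e}_i$ is a function of $X_{A_i}$, while $e_i^*$ is a function of $X_{A_i \cup B_i}$ and is used only for $t \notin H_i$.
\end{enumerate}
By \ref{item: load}, each $t$ lies in at most $\Delta + (\Delta - 1)$ of the sets $A_i \cup (B_i \setminus H_i)$. Lemma \ref{le: holder} with $n = 2\Delta-1$ now gives \eqref{eq: product}.

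To show that the exponent is best possible, let $M = N = 2\Delta - 1$ and let the $X_j$ be uniform bits. Take $A_i = \{i,\ldots,i+\Delta-1\}$ modulo $M$, with $O_i = \emptyset$ and $k_i = \Delta - 1$. For $y \in \{0,1\}$, let $e_i(x,y) = 2$ if $y$ is the parity of $x_{A_i}$, and $0$ otherwise. Any $\Delta-1$ bits of $X_{A_i}$ are independent of this parity, so $m_i(k_i) = 1$. Let $g_i$ be the parity of the $\Delta - 1$ bits outside $A_i$. If $X$ has even parity then all scores equal $2$, and otherwise all equal $0$. With exponent $\theta>0$, the left side of \eqref{eq: product} is $2^{(2\Delta-1)\theta - 1}$ and the right side is $1$. The inequality thus fails for $\theta > 1/(2\Delta-1)$.
\end{proof}

\subsection{Proof of Lemmas \ref{le: hubs} and \ref{le: holder}} \label{sec: product lemmas}

\begin{proof}[Proof of Lemma \ref{le: hubs}]
For nonempty $I \subseteq [N]$, let $H(I)$ be the set of $j$ that lie in $B_i$ for at least $\Delta$ indices $i \in I$. Counting incidences gives
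\[ \sum_{i \in I} |H(I) \cap A_i| \leq \Delta\, |H(I)| \leq \sum_{i \in I} |B_i|, \]
so some $i \in I$ has $|H(I) \cap A_i| \leq |B_i|$. Starting from $I = [N]$, choose such an $i$, set $H_i = H(I)$, remove $i$ from $I$, and repeat until $I$ is empty. Then \ref{item: budget} holds. The sets are nested because $H(I)$ shrinks with $I$.

For \ref{item: load}, fix $j$ and consider the indices $i$ with $j \in B_i \setminus H_i$. If there are any, let $I$ be the current set when the first of them is chosen. All of them belong to $I$, and $j \notin H(I)$. Hence there are at most $\Delta - 1$ of them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le: holder}]
Condition on $\F_{t-1}$ and take the measurable factors outside the expectation. At most $n$ factors remain, each with exponent $1/n$. H\"older's inequality, with extra factors equal to $1$ if needed, gives
\[ \E\Big[ \prod_i Z_{it}^{1/n} \,\Big|\, \F_{t-1} \Big] \leq \prod_i \E[Z_{it} \mid \F_{t-1}]^{1/n} \leq \prod_i Z_{i,t-1}^{1/n}. \]
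The claim follows by iterating over $t$.
\end{proof}

\section{Proof of Theorem \ref{th: coverage} and Corollary \ref{cor: closed}} \label{sec: coverage proof}

\begin{proof}[Proof of Theorem \ref{th: coverage}]
Let $J_i$ be the set of units that affect $i$. Changing the coordinates outside $J_i \cup \{i\}$ one at a time shows that $f_i$ is a function of $X_{J_i \cup \{i\}}$. Write $\tau^* = \tau(k_1^*,\ldots,k_N^*)$. Theorem \ref{th: product}, with $g_i = f_i$, $A_i = \bar\eta_i$, and $O_i = \{i\}$, gives $\E_\mu \exp\{\tau^*/(2\Delta-1)\} \leq 1$. By Markov's inequality, the event $\tau^* > \Lambda$ has probability at most $\alpha/\kappa$ under $\mu$, and hence at most $\alpha$ under the design.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: closed}]
In each case we choose scores and rearrange the inequality $\tau^* \leq \Lambda$.

For part (a), let $e_i = \exp(-\lambda \ell_i) = 1 - (1-e^{-\lambda})\ell_i$ with $\lambda>0$, so that $m_i(k) = 1 - (1-e^{-\lambda}) q_i(k)$. Hoeffding's lemma gives $\log m_i(k) \leq -\lambda q_i(k) + \lambda^2/8$, and $\lambda = \sqrt{8\Lambda/N}$ yields \eqref{eq: additive}. For $\lambda = 1$ we have $\log m_i(k) \leq -q_i(k)/2$, which yields \eqref{eq: multiplicative}.

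For part (b), let $e_i(X,y) = \exp\{-\lambda (W_i - \phi_i(X_i,y))^2\}$. Given $X_i$ and $X_K$, we can write $W_i - \phi_i(X_i,y) = V + a$, where $a$ is constant and $V$ is a scaled sum of independent signs with variance $v = 1 - |K|/d_i$. Let $\chi$ be the characteristic function of $V$, and let $V'$ be an independent copy of $V$. Since $\E(V-V')^2 = 2v$ and $\E(V-V')^4 \leq 12v^2$,
\[ |\chi(u)| \leq \frac{1 + |\chi(u)|^2}{2} = \frac{1 + \E\cos(u(V-V'))}{2} \leq 1 - \frac{u^2 v}{2} + \frac{u^4v^2}{4}. \]
Let $\xi$ be an independent standard normal variable. For every $a$,
\[ \E e^{-\lambda(V+a)^2} = \E e^{\mathrm{i}\sqrt{2\lambda}\, \xi (V+a)} \leq \E|\chi(\sqrt{2\lambda}\,\xi)| \leq 1 - \lambda v + 3\lambda^2 v^2. \]
Hence $\log m_i(k) \leq -\lambda\{1 - \min(k/d_i,1)\} + 3\lambda^2$. Taking $\lambda = \sqrt{\Lambda/(3N)}$ yields \eqref{eq: R2}.
\end{proof}

\section{Proof of Theorem \ref{th: optimal}} \label{sec: optimal proof}

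\subsection{Proof of Parts (a) and (b)}

\begin{proof}[Proof of part (a)]
Let $R = \Delta \log(1/(\alpha\beta))$. The convex program \eqref{eq: Psi} has a strictly feasible point, so by Lagrange duality there is $\gamma \geq 0$ with
\begin{equation} \label{eq: lagrange}
\Psi(R) = \sum_{i=1}^N v_i - \gamma R, \qquad v_i = \min_w \{ c_i(w) + \gamma \Hel_i(w) \}.
\end{equation}
If $\gamma = 0$, then $\Psi(R) = \sum_i c_i(0) \leq L$ for any scores. Suppose then that $\gamma>0$.

The identity $2\sqrt{ab} = \inf_{u>0}(au + b/u)$ gives
\[ \Hel_i(w) = \sup_{e > 0} \Big\{ 1 - \tfrac12 \E_{Q_w}[e] - \tfrac12 \E_{P_i}[1/e] \Big\}. \]
Here $e$ ranges over positive functions of $(x_{\bar\eta_i},y)$, and the subscript names the kernel used to draw $y$ given $X \sim \mu$. The expression in braces is affine in $w$, as is $c_i(w)$, and it is concave in $e$. Since $w$ ranges over a simplex, the minimax theorem \citep{sion1958} lets us exchange the minimum and supremum in $v_i$.

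Let $\epsilon = \gamma \log(1/\alpha)/(2N)$. After the exchange, there is a score $e_i$ such that, with $b_i = \E_{P_i}[1/e_i]$,
\[ c_i(\deg g) + \gamma \Big( 1 - \tfrac12 \E_\mu\, e_i(X,g(X)) - \tfrac12 b_i \Big) \geq v_i - \epsilon \qquad \textup{for all } g \in \mathcal{G}_i. \]
As $\mathcal{Y}$ is finite, $m_i(k)$ is the maximum of $\E_\mu\, e_i(X,g(X))$ over $g \in \mathcal{G}_i$ with $\deg g \leq k$. Using the monotonicity of $c_i$, and then $\log u \leq u-1$ twice, we obtain
\[ \log m_i(k) + \log b_i \leq m_i(k) + b_i - 2 \leq \frac{2}{\gamma} \big( c_i(k) - v_i + \epsilon \big). \]
Summing over $i$ and using \eqref{eq: lagrange}, every $\mathbf{k} \in S$ satisfies
\begin{equation} \label{eq: dual bound}
\sum_{i=1}^N c_i(k_i) \geq \Psi(R) - N\epsilon + \frac{\gamma}{2} \Big( 2R - \Lambda + \sum_{i=1}^N \log \big( b_i\, e_i(X,Y_i) \big) \Big).
\end{equation}

Under Assumption \ref{as: response}, we may generate $Y_i$ from $X_{\bar\eta_i}$ and an independent uniform variable used by no other unit. The variables $1/(b_i e_i(X,Y_i))$ have mean one. By \eqref{eq: finner} and Markov's inequality, the last sum in \eqref{eq: dual bound} is at least $-\Delta\log(1/\beta)$ with probability at least $1-\beta$. On this event the term in parentheses is at least $\log(1/\alpha)$, so the right side of \eqref{eq: dual bound} is at least $\Psi(R)$. If $S$ is empty, then $L = N \geq \Psi(R)$ as well.
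\end{proof}

\begin{proof}[Proof of part (b)]
Let $w_1,\ldots,w_N$ solve \eqref{eq: Psi}. Let $\mathbb{Q}$ be the distribution under which the $f_i \sim w_i$ are independent of each other and of $X$, and $Y = f(X)$. Since $L'$ is valid for each $f$, we have $\mathbb{Q}(L' > \psi) \leq \alpha$.

Under $\mathbb{Q}$, the estimand $\psi$ is a sum of independent $[0,1]$-valued variables with total mean $\Psi(R)$. Its variance is thus at most $v = \min\{\Psi(R), N - \Psi(R)\}$. By Chebyshev's inequality,
\[ \mathbb{Q}\big( L' > \Psi(R) + z\sqrt{v} \big) \leq \alpha + z^{-2}. \]
It remains to compare the laws of $(X,Y)$ under $\Prob$ and $\mathbb{Q}$. Their Hellinger affinity is
\[ A = \E_\mu \prod_{i=1}^N \sum_y \sqrt{P_i(y \mid X)\, Q_{w_i}(y \mid X)} \geq 1 - \sum_{i=1}^N \Hel_i(w_i) \geq 1 - R, \]
where we used $\prod_i u_i \geq 1 - \sum_i (1-u_i)$ for $u_i \in [0,1]$. Their total variation distance is therefore at most $\sqrt{1-A^2} \leq \sqrt{2R}$.
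\end{proof}

\subsection{Necessity of the Radius in Part (a)} \label{sec: radius}

Let $p_j = 1/2$, $\mathcal{Y} = \{0,1\}$, and $\psi = N - n_0$. Divide the units into groups of size $\Delta \geq 2$. Each group has a leader, with no neighbors and outcome $0$, and $\Delta - 1$ followers, whose only neighbor is the leader and whose outcomes equal the leader's treatment. Let $N_1$ be the number of followers.

If a follower's mixture $w$ puts mass $u$ on mappings of degree zero, it gives the wrong outcome with probability at least $u/2$. By Jensen's inequality, $\Hel_i(w) \geq 1 - \sqrt{1-u/2} \geq u/4$. Hence $\Psi(R) \geq N_1 - 4R$.

Let $\alpha \leq 1/4$ and $b = \lfloor \log_2 (1/(2\alpha)) \rfloor$, and suppose that there are at least $b$ groups. For $x \in \{0,1\}^b$, modify $f$ by giving the followers in group $j \leq b$ the constant outcome $x_j$. The modified mappings have $\psi = N_1 - (\Delta-1)b$, and they produce the original data whenever the first $b$ leaders receive treatments $x$. Summing over $x$, every valid $L'$ satisfies
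\[ \Prob\big(L' > N_1 - (\Delta-1)b\big) \leq 2^b \alpha \leq 1/2. \]
Thus no valid bound reaches $\Psi(R)$ with probability above $1/2$ if $R < (\Delta-1)b/4$.

\section{Proof of Theorem \ref{th: adaptive}} \label{sec: adaptive proof}

\begin{proof}[Proof of Theorem \ref{th: adaptive}]
For a kernel $P$ from $\{0,1\}^{d+1}$ to $\mathcal{Y}$, let $v(P) = \min\{c(w) : Q_w = P\}$. This is finite for every $P$. The epigraph of $v$ is a linear image of a polyhedron, and hence is a polyhedron. On the set of kernels, $v$ is therefore the maximum of finitely many affine functions. Since $\mu$ has full support, each of these can be written as $P \mapsto \E_P[h]$ for some function $h(x,y)$. This gives a finite set $\mathcal{H}$, bounded by some $B>0$, with
\begin{equation} \label{eq: polyhedral}
v(P) = \max_{h \in \mathcal{H}} \E_P[h] \qquad \textup{for all } P.
\end{equation}

For part (a), applying \eqref{eq: polyhedral} to the kernel of a deterministic mapping $g$ gives $\E_\mu h(X,g(X)) \leq c(\deg g)$. By Hoeffding's lemma, the scores $e_i = \exp(\lambda h)$ with $\lambda>0$ then satisfy $\log m_i(k) \leq \lambda c(k) + \lambda^2B^2/2$. Let $\Lambda' = (2\Delta-1)\log(|\mathcal{H}|/\alpha)$. By Theorem \ref{th: coverage} and a union bound over $\mathcal{H}$, with probability at least $1-\alpha$,
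\[ \psi \geq \hat\psi - N\lambda B^2/2 - \Lambda'/\lambda. \]
The choice $\lambda = \sqrt{2\Lambda'/(NB^2)}$ proves the claim.

For part (b), let $P$ be the common kernel, so that $\Psi(0) = N v(P)$. For $h \in \mathcal{H}$, let $T_h = \sum_i h(X_{\bar\eta_i},Y_i) - N\E_P[h]$. By \eqref{eq: finner} and Hoeffding's lemma, $\E \exp(\lambda T_h) \leq \exp(N\Delta\lambda^2B^2/2)$ for all real $\lambda$. Hence
\[ \Prob(|T_h| > u) \leq 2\exp\{-u^2/(2N\Delta B^2)\}. \]
By \eqref{eq: polyhedral}, $|\hat\psi - \Psi(0)| \leq \max_h |T_h|$, and a union bound completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th: linear}} \label{sec: linear proof}

\subsection{Preliminaries}

We consider one unit and drop its index. Let $t_d = k/d$, so that $t_d \to t$. For a set $K$ of $k$ neighbors, let
\[ Z = \frac{1}{\sqrt{d}} \sum_{j \in K} (2X_j - 1), \qquad V = W - Z. \]
We use three classical facts.
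\begin{enumerate}[label=(F\arabic*)]
\item \label{item: binomial} Let $K$ be independent of $X$. By Hoeffding's inequality, $\Prob(|V| \geq u) \leq 2\exp\{-u^2/(2(1-t_d))\}$. If $u \to \infty$ and $u = o(\sqrt{d})$, then $\log \Prob(V \geq u) \sim -u^2/(2(1-t))$ by the moderate deviation principle \citep[Sec.~3.7]{dembo1998}.
\item \label{item: serfling} Let $K$ be uniformly random and $t>0$. By the inequality of \cite{serfling1974} for sampling without replacement, for every $x$,
\[ \Prob(|Z - t_dW| \geq u \mid X = x) \leq 2 e^{-u^2/(2\nu_d)}, \qquad \nu_d = t_d\Big(1 - \frac{k-1}{d}\Big) \to t(1-t). \]
\item \label{item: hypergeometric} In the setting of \ref{item: serfling}, along any sequence of $x$ with $W = o(\sqrt{d})$, the conditional law of $Z - t_dW$ converges to $N(0,t(1-t))$. This is the central limit theorem for the hypergeometric distribution \citep{hajek1960}.
\end{enumerate}

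For parts (b)--(d) we may take $a_0 = a_1 = 0$ and $\sigma = 1$, since subtracting $a_0 + a_1X_i$ from $f_i$ and rescaling does not change its degree. Let $P(y \mid x)$ be the resulting conditional density, that of $N(\sqrt{r}\,W, 1-r)$. Lemma \ref{le: plant} lets us hide units of low degree in this model. It is proven in Section \ref{sec: plant}.

\begin{lemma} \label{le: plant}
Let $g$ be a random function of at most $k$ of the $d$ neighboring treatments, independent of $X$, such that $g(x)$ has a density $P'(\,\cdot \mid x)$. Let $\rho = P'(g(X) \mid X)/P(g(X) \mid X)$, and let $\delta \in (0,1)$. There are independent random mappings $f_1,\ldots,f_N$, independent of $X$, with the following properties. Each has degree at most $d$, and has degree at most $k$ with probability at least $\delta$. The law of $(X,f(X))$ is within total variation distance $N\delta\, \Prob(\rho > 1/\delta)$ of the law of $(X,Y)$ under Assumption \ref{as: linear}.
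\end{lemma}

A valid bound keeps its coverage when $f$ is random and independent of $X$. Hence if the distance in Lemma \ref{le: plant} tends to zero, and its mappings have $n_k \geq b_N$ with probability tending to one, then
\begin{equation} \label{eq: transfer}
\liminf \Prob(U' \geq b_N) \geq 1-\alpha
\end{equation}
under Assumption \ref{as: linear}. The same reasoning applies to $L'$.

\subsection{Proof of Parts (a)--(d)}

\begin{proof}[Proof of part (a)]
Let $n = N/\Delta$, $C_0 = (|a_0|+|a_1|)/\sigma$, and $s = \lceil C_0 + \sqrt{2(1-r)\log n} \rceil$. Then $s \to \infty$ and $s = o(\sqrt{d})$.

We first bound $D(s)$. Let $\tilde{Y} = \sqrt{r}\,W + \sqrt{1-r}\,\varepsilon$. If $Y \leq 0$ then $\tilde{Y} \leq C_0$, and if $Y>0$ then $\tilde{Y} \geq -C_0$. A flagged unit therefore has $|W - \sqrt{r}\,\tilde{Y}| \geq s - C_0$. The variable
\[ W - \sqrt{r}\,\tilde{Y} = (1-r)W - \sqrt{r(1-r)}\,\varepsilon \]
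is sub-Gaussian with variance proxy $(1-r)^2 + r(1-r) = 1-r$. Hence $\E D(s) \leq 2N/n = 2\Delta$, and so $D(s) + \Lambda_s = O_P(\Delta \log s)$.

We next bound $q(k,s)$. By symmetry and monotonicity, any $K$ of size $k$ attains the minimum in \eqref{eq: D q}. By Chebyshev's inequality, $|Z| \leq 2$ with probability at least $3/4$. On this event, every value of $y$ is flagged with conditional probability at least $\Prob(V \geq s+2)$. By \ref{item: binomial},
\[ q(k,s) \geq \tfrac34\, \Prob(V \geq s+2) = n^{-\frac{1-r}{1-t} + o(1)}. \]
Combining the two bounds gives
\[ U_k \leq O_P(1)\, \Delta\, n^{\frac{1-r}{1-t} + o(1)} = O_P(1)\, N\, n^{-\frac{r-t}{1-t} + o(1)}, \]
which proves the claim.
\end{proof}

\begin{proof}[Proof of part (b)]
We may assume that $\epsilon < (1-r)/(1-t)$. Let $K$ be uniformly random, let $\xi$ be independent and uniform on $[-1,1]$, and take $g(X) = Z/\sqrt{r} + \xi$. Let
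\[ \theta = \frac{1}{1-r} - \frac{1}{1-t} = \frac{r-t}{(1-r)(1-t)}. \]
We claim that for every sufficiently small $\gamma>0$ there is a constant $C_\gamma$ such that, for all large $N$,
\begin{equation} \label{eq: ratio}
2 \log \rho \leq (\theta + \gamma) V^2 + C_\gamma.
\end{equation}

If $t=0$, then $Z = 0$, $V = W$, and $P' \leq 1/2$. Thus $2\log\rho$ is at most a constant plus $(\xi - \sqrt{r}\,V)^2/(1-r)$, which implies \eqref{eq: ratio}.

If $t>0$, then \ref{item: serfling} gives, for all $x$ and $y$,
\[ P'(y \mid x) = \tfrac12 \Prob\big( |Z - \sqrt{r}\,y| \leq \sqrt{r} \,\big|\, X = x \big) \leq \exp\left\{ -\frac{(|\sqrt{r}\,y - t_dW| - 1)_+^2}{2\nu_d} \right\}. \]
At $y = g(X)$ we have
\[ y - \sqrt{r}\,W = \frac{(1-r)Z - rV}{\sqrt{r}} + \xi, \qquad \sqrt{r}\,y - t_dW = (1-t_d)Z - t_dV + \sqrt{r}\,\xi. \]
For $u \in (0,1)$, define the quadratic form
\[ F_u = \frac{((1-u)Z - uV)^2}{u(1-u)} = \frac{Z^2}{u} + \frac{V^2}{1-u} - (Z+V)^2. \]
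We use $|\xi| \leq 1$ and $(|a|-2)_+^2 \geq a^2 - 4|a|$, together with $t_d \to t$ and $\nu_d \to t(1-t)$. These give
\[ 2\log\rho \leq F_r - F_t + o(1)(Z^2+V^2) + C(|Z|+|V|+1), \]
where $C$ and the $o(1)$ term are deterministic. For large $N$, the last two terms sum to at most $\gamma(Z^2+V^2) + C_\gamma$. Since $F_r - F_t = \theta V^2 - (1/t - 1/r)Z^2$, this proves \eqref{eq: ratio} for $\gamma < 1/t - 1/r$.

By \eqref{eq: ratio} and \ref{item: binomial}, there is a constant $C_\gamma'$ such that
\[ N\delta\, \Prob(\rho > 1/\delta) \leq C_\gamma'\, N \delta^{\,1 + 1/\{(\theta+\gamma)(1-t_d)\}}. \]
As $N \to \infty$ and then $\gamma \to 0$, the exponent of $\delta$ tends to $1 + (1-r)/(r-t) = (1-t)/(r-t)$. Take $\delta = N^{-(r-t)/(1-t) - \epsilon/2}$. For a sufficiently small fixed $\gamma$, the right side tends to zero.

Finally, $N\delta = N^{(1-r)/(1-t) - \epsilon/2} \to \infty$. The mappings of Lemma \ref{le: plant} therefore have $n_k \geq N\delta/2$ with probability tending to one, and \eqref{eq: transfer} proves the claim.
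\end{proof}

\begin{proof}[Proof of parts (c) and (d)]
Let $t>r$ and fix $\delta \in (0,1)$. Choose $\gamma \in (0, 1 - r/t)$ so small that
\begin{equation} \label{eq: gamma}
\sqrt{\frac{1-r}{1-r-\gamma}} < \frac{1}{\delta}.
\end{equation}
Let $\zeta^2 = 1 - r/t - \gamma$ and $\omega^2 = r(1-t)/t$, so that $\zeta^2 + \omega^2 = 1 - r - \gamma$. Let $K$ be uniformly random, let $\xi$ be an independent standard normal variable, and take
\[ g(X) = \frac{\sqrt{r}}{t_d} Z + \zeta\xi = \sqrt{r}\,W + T + \zeta\xi, \qquad T = \frac{\sqrt{r}}{t_d}(Z - t_dW). \]
Let $\varphi_v$ denote the $N(0,v)$ density, and let $\pi_x(u) = \E[\varphi_{\zeta^2}(u - T) \mid X = x]$. Writing $u = y - \sqrt{r}\,W$, we have $P'(y \mid x)/P(y \mid x) = \pi_x(u)/\varphi_{1-r}(u)$. We bound this ratio in two ranges.
\begin{enumerate}
\item Let $v = \omega^2 + \gamma/2$. Since $r\nu_d/t_d^2 \to \omega^2 < v$, fact \ref{item: serfling} shows that $\E[\exp(T^2/(2v)) \mid X = x]$ is bounded uniformly in $x$ and in large $N$. The inequality $(u-T)^2/\zeta^2 + T^2/v \geq u^2/(\zeta^2+v)$ then gives
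\[ \pi_x(u) \leq C \exp\left\{ -\frac{u^2}{2(1-r-\gamma/2)} \right\}. \]
Hence there is a constant $u_0$ such that the ratio is at most $1$ for $|u| \geq u_0$.
\item Consider any sequence of $x$ with $|W| \leq 2\sqrt{\log N}$, which is $o(\sqrt{d})$. By \ref{item: hypergeometric}, $T$ converges in law to $N(0,\omega^2)$, so $\pi_x \to \varphi_{1-r-\gamma}$ pointwise. The functions $\pi_x$ share a Lipschitz constant, so the convergence is uniform on $[-u_0,u_0]$. As the sequence was arbitrary, it is also uniform over all such $x$. By \eqref{eq: gamma}, the ratio is eventually below $1/\delta$ in this range.
\end{enumerate}
It follows that for large $N$,
\[ \Prob(\rho > 1/\delta) \leq \Prob\big(|W| > 2\sqrt{\log N}\big) \leq 2N^{-2}. \]
The distance in Lemma \ref{le: plant} thus tends to zero, and its mappings have $n_k \geq (\delta - o_P(1))N$. Taking $\delta = 1 - \epsilon/2$ in \eqref{eq: transfer} proves part (c).

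For part (d), apply this construction with $\delta = 1 - \epsilon/3$ and any $t<1$ such that $r < t < r + \epsilon/3$. All degrees are at most $d$, so the average degree is at most $(t + \epsilon/3 + o_P(1))d$. This is below $(r+\epsilon)d$ with probability tending to one, and the claim follows as in \eqref{eq: transfer}.
\end{proof}

\subsection{Proof of Lemma \ref{le: plant}} \label{sec: plant}

\begin{proof}[Proof of Lemma \ref{le: plant}]
Let $a(x) = \int (\delta P' - P)_+\, dy$. Since $\int (P - \delta P')\, dy = 1-\delta$, the function
\[ P''(y \mid x) = \frac{(P(y \mid x) - \delta P'(y \mid x))_+}{1 - \delta + a(x)} \]
is a density. Independently for each unit, with probability $\delta$ let $f_i$ be a copy of $g$ applied to $x_{\eta_i}$. Otherwise let $f_i(x)$ be the quantile function of $P''(\,\cdot \mid x_{\eta_i})$ evaluated at an independent uniform variable. The degrees are then as claimed.

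Given $X$, the outcomes are independent with densities $Q = \delta P' + (1-\delta)P''$. Since $Q \leq \delta P' + (P - \delta P')_+ = \max(P,\delta P')$, the total variation distance between $Q$ and $P$ at $x$ is $\int (Q-P)_+\, dy \leq a(x)$. The distance between the joint laws is therefore at most $N\, \E a(X)$. Finally,
\[ \E a(X) \leq \delta\, \E \int P'\, 1\{\delta P' > P\}\, dy = \delta\, \Prob(\rho > 1/\delta). \qedhere \]
\end{proof}

{\footnotesize
\begin{thebibliography}{}

\bibitem[Aronow, 2012]{aronow2012}
Aronow, P.~M. (2012).
\newblock A general method for detecting interference between units in randomized experiments.
\newblock {\em Sociological Methods \& Research}, 41(1):3--16.

\bibitem[Aronow and Samii, 2017]{aronow2017}
Aronow, P.~M. and Samii, C. (2017).
\newblock Estimating average causal effects under general interference, with application to a social network experiment.
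\newblock {\em The Annals of Applied Statistics}, 11(4):1912--1947.

\bibitem[Athey et~al., 2018]{athey2018}
Athey, S., Eckles, D., and Imbens, G.~W. (2018).
\newblock Exact p-values for network interference.
\newblock {\em Journal of the American Statistical Association}, 113(521):230--240.

\bibitem[Basse et~al., 2019]{basse2019}
Basse, G., Feller, A., and Toulis, P. (2019).
\newblock Randomization tests of causal effects under interference.
\newblock {\em Biometrika}, 106(2):487--494.

\bibitem[Choi, 2023]{choi2023}
Choi, D. (2023).
\newblock Estimating the prevalence of indirect effects and other spillovers.
\newblock {\em arXiv:2309.03969}.

\bibitem[Choi, 2024]{choi2024}
Choi, D. (2024).
\newblock Agnostic characterization of interference in randomized experiments.
\newblock {\em arXiv:2410.13142}.

\bibitem[Dembo et~al., 2001]{dembo2001}
Dembo, A., Kagan, A., and Shepp, L.~A. (2001).
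\newblock Remarks on the maximum correlation coefficient.
\newblock {\em Bernoulli}, 7(2):343--350.

\bibitem[Dembo and Zeitouni, 1998]{dembo1998}
Dembo, A. and Zeitouni, O. (1998).
\newblock {\em Large Deviations Techniques and Applications}.
\newblock Springer, second edition.

\bibitem[Donoho and Liu, 1991]{donoho1991}
Donoho, D.~L. and Liu, R.~C. (1991).
\newblock Geometrizing rates of convergence, II.
\newblock {\em The Annals of Statistics}, 19(2):633--667.

\bibitem[Drucker, 2012]{drucker2012}
Drucker, A. (2012).
\newblock Improved direct product theorems for randomized query complexity.
\newblock {\em Computational Complexity}, 21(2):197--244.

\bibitem[Finner, 1992]{finner1992}
Finner, H. (1992).
\newblock A generalization of H\"older's inequality and some probability inequalities.
\newblock {\em The Annals of Probability}, 20(4):1893--1901.

\bibitem[Gao et~al., 2026]{gao2026}
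Gao, C., Harshaw, C., S\"avje, F., and Wang, Y. (2026).
\newblock On the impossibility of specification testing of interference models based on exposure mappings.
\newblock {\em arXiv:2605.09726}.

\bibitem[Gavinsky et~al., 2015]{gavinsky2015}
Gavinsky, D., Lovett, S., Saks, M., and Srinivasan, S. (2015).
\newblock A tail bound for read-$k$ families of functions.
\newblock {\em Random Structures \& Algorithms}, 47(1):99--108.

\bibitem[Goldenshluger et~al., 2015]{goldenshluger2015}
Goldenshluger, A., Juditsky, A., and Nemirovski, A. (2015).
\newblock Hypothesis testing by convex optimization.
\newblock {\em Electronic Journal of Statistics}, 9(2):1645--1712.

\bibitem[H\'ajek, 1960]{hajek1960}
H\'ajek, J. (1960).
\newblock Limiting distributions in simple random sampling from a finite population.
\newblock {\em Publications of the Mathematical Institute of the Hungarian Academy of Sciences}, 5:361--374.

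\bibitem[Hoshino and Yanagi, 2023]{hoshino2023}
Hoshino, T. and Yanagi, T. (2023).
\newblock Randomization test for the specification of interference structure.
\newblock {\em arXiv:2301.05580}.

\bibitem[Kallus, 2022]{kallus2022}
Kallus, N. (2022).
\newblock What's the harm? Sharp bounds on the fraction negatively affected by treatment.
\newblock {\em arXiv:2205.10327}.

\bibitem[Kwon and Roth, 2024]{kwon2024}
Kwon, S. and Roth, J. (2024).
\newblock Testing mechanisms.
\newblock {\em arXiv:2404.11739}.

\bibitem[Nisan et~al., 1999]{nisan1999}
Nisan, N., Rudich, S., and Saks, M. (1999).
\newblock Products and help bits in decision trees.
\newblock {\em SIAM Journal on Computing}, 28(3):1035--1050.

\bibitem[Pouget-Abadie et~al., 2019]{pouget2019}
Pouget-Abadie, J., Saint-Jacques, G., Saveski, M., Duan, W., Ghosh, S., Xu, Y., and Airoldi, E.~M. (2019).
\newblock Testing for arbitrary interference on experimentation platforms.
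\newblock {\em Biometrika}, 106(4):929--940.

\bibitem[Rosenbaum, 2007]{rosenbaum2007}
Rosenbaum, P.~R. (2007).
\newblock Interference between units in randomized experiments.
\newblock {\em Journal of the American Statistical Association}, 102(477):191--200.

\bibitem[S\"avje et~al., 2021]{savje2021}
S\"avje, F., Aronow, P.~M., and Hudgens, M.~G. (2021).
\newblock Average treatment effects in the presence of unknown interference.
\newblock {\em The Annals of Statistics}, 49(2):673--701.

\bibitem[Serfling, 1974]{serfling1974}
Serfling, R.~J. (1974).
\newblock Probability inequalities for the sum in sampling without replacement.
\newblock {\em The Annals of Statistics}, 2(1):39--48.

\bibitem[Sion, 1958]{sion1958}
Sion, M. (1958).
\newblock On general minimax theorems.
\newblock {\em Pacific Journal of Mathematics}, 8(1):171--176.

\bibitem[Wang et~al., 2026]{wang2026}
Wang, X., Bastani, H., Bastani, O., and Ren, Z. (2026).
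\newblock Learning to target with network interference.
\newblock {\em arXiv:2605.27794}.

\end{thebibliography}
}

\end{document}
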